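\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title[The fixed-node error is extensive]{The fixed-node error of a Slater determinant is extensive at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

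\begin{abstract}
We prove that the fixed-node approximation with the nodes of a single real Slater determinant misses the ground state energy of a Coulomb system by a strictly positive amount per electron, uniformly in the volume. This holds at every density, for the electron gas (spin-polarized or not) and for periodic crystals, and for all choices of the orbitals and of the Jastrow factor.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Much of the quantitative knowledge about the energy of extended electron systems comes from diffusion Monte Carlo \cite{CA,FMNR}. For large systems the method relies on the fixed-node approximation \cite{And}, in which the energy is minimized among wave functions with the sign of a given trial function. The standard trial function is a Slater determinant times a positive Jastrow factor. The approximation was put on a rigorous footing by Canc\`es, Jourdain and Leli\`evre \cite{CJL}, who showed that it is biased unless the trial nodes are those of a ground state. The geometry of fermion nodes has been studied in \cite{Cep,Mit}, and for some atomic states of two or three electrons the determinant is known to give the exact nodes \cite{BMDW}.

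These results concern a fixed number of particles. They leave open whether the error \emph{per electron} survives in the thermodynamic limit. Numerically it appears to do so: backflow lowers the energy of the electron gas \cite{KCM}, and comparisons with other methods extrapolate to a non-zero error \cite{RRA}. We are not aware of a published lower bound proportional to the particle number, in any regime. Such a bound does not follow from knowing that the nodes are wrong. States with the correct energy per particle may be orthogonal to the ground state and have entirely different nodes. In this paper we prove an extensive lower bound, without any small parameter.

We consider $N$ electrons with $\nu$ spin states on the torus $\Lambda=\R^3/L\mathcal L$, where $\mathcal L$ is a fixed lattice of unit covolume and $N=\rho L^3$. In Rydberg units the Hamiltonian is
\begin{equation}\label{eq.H}
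H=\sum_{j=1}^N\big(-\Delta_{x_j}+U(x_j)\big)+\sum_{i<j}V(x_i-x_j),
\end{equation}
acting on $\bigwedge^N L^2(\Lambda;\mathbb C^\nu)$. Here $V$ is the periodic Coulomb potential, i.e., the solution of $-\Delta V=8\pi(\delta-L^{-3})$ with mean zero. The ground state energy is denoted by $E_N$.

\subsection{Precise statement of results}
We assume that the external potential $U$ is real and that
\begin{equation}\label{eq.U}
U^2\le M(1-\Delta)\qquad\text{as quadratic forms on }L^2(\Lambda).
\end{equation}

\begin{defn}
A \emph{Slater--Jastrow state} is a normalized $\psi\in H^1$ of the form
\[
\psi(\mathbf x_1,\dots,\mathbf x_N)=J(\mathbf x_1,\dots,\mathbf x_N)\det[\phi_i(\mathbf x_j)]_{i,j=1}^N ,
\qquad \mathbf x_j\in\Lambda\times\{1,\dots,\nu\},
\]
where the $\phi_i$ are real and measurable, and $J\ge0$ is symmetric and measurable. We write $E_N^{\rm SJ}$ for the infimum of $\ev{H}_\psi$ over all such states.
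\end{defn}

\begin{thm}\label{thm.main}
For all $\rho>0$, $M>0$ and $\nu\ge1$ there are $c>0$ and $N_0$ such that
\[
E_N^{\rm SJ}\ge E_N+cN
\]
for all $N\ge N_0$ and all $U$ satisfying \eqref{eq.U}.
\end{thm}

\begin{remark}[Fixed-node energy]
Let $\Phi$ be a continuous real Slater determinant, for instance the usual product of a spin-up and a spin-down determinant. Its fixed-node energy is the infimum of $\ev H_\psi$ over normalized antisymmetric $\psi\in H_0^1(\{\Phi\ne0\})$. Replacing $\psi$ by $|\psi|\operatorname{sgn}\Phi$ does not raise the energy and gives a Slater--Jastrow state. Hence the fixed-node energy is at least $E_N+cN$, however the orbitals are optimized.
\end{remark}

\begin{remark}[Examples]
For $U=0$ we obtain the electron gas, the spin-polarized case being $\nu=1$. If $\Lambda$ is a supercell of a periodic crystal of point nuclei, then \eqref{eq.U} holds by Hardy's inequality, with $M$ independent of $L$. Thus the theorem applies to metals and insulators alike. Arbitrary bounded potentials are also allowed.
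\end{remark}

\begin{remark}[Scope]
The constant $c$ is obtained by compactness and is not explicit. The theorem says nothing about backflow, sums of determinants or complex orbitals. The restriction to real orbitals and $J\ge0$ matters: Carleo and Rossi \cite{CR} show that the multiples of one complex determinant by unrestricted symmetric factors are dense in the fermionic $H^1$ space.
\end{remark}

\subsection{Second quantization}
We regard $H$ as an operator on the Fock space, keeping $L$ fixed. We write
\[
\varphi(y)=\sum_jV(y-x_j)
\]
for the potential of the electrons at $y$, and $n_z$ for the number of electrons in the ball $B(z,1)$. An operator $O$ is called \emph{local} if it is bounded, conserves the particle number, and acts only on the Fock space over $B(0,1)$. Its translate by $z$ is denoted by $O_z$.

Constants $C,c>0$ do not depend on $N$ or $U$, and $N$ is always large. By scaling, $V\ge-C/L$ everywhere, and $|V(x)-2/|x||\le C/L$ for $|x|\le4$. For $\ell\ge1$ let $\eta_\ell$ be the periodization of $(8\pi\ell^3)^{-1}e^{-|x|/\ell}$, whose Fourier transform is $(1+\ell^2|k|^2)^{-2}$. Newton's theorem and the Fourier series give, respectively,
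\begin{equation}\label{eq.smear}
V*\eta_\ell\le V+C\ell^2L^{-3},\qquad |V*\eta_\ell|\le C/\ell .
\end{equation}
As $V*\eta_1$ is positive definite, the interaction in \eqref{eq.H} is bounded below by $-CN$. By \eqref{eq.U} we have $|U|\le-\frac12\Delta+C$, and the Fermi sea shows that $E_N\le CN$. Consequently
\begin{equation}\label{eq.kin}
\ev{\dG(-\Delta)}_\psi\le CN\qquad\text{if }\ \ev H_\psi\le E_N+N .
\end{equation}

\subsection{Heuristics}
When two electrons are at a small distance $r$, the part of an eigenfunction with relative angular momentum $l$ carries the cusp factor $1+r/(2l+2)$ \cite{Kato,PB}. Since this factor depends on $l$, the nodal surface is in general not smooth where the two electrons meet.

The nodes of a determinant behave differently. As a function of two of its arguments a determinant is of the form $\Phi(a,b)=\alpha(a)\beta(b)-\alpha(b)\beta(a)$. Hence $\Phi(a,b)=0$ typically implies that $\Phi(\cdot,a)$ and $\Phi(\cdot,b)$ have the same zeros. The nodal surface through $a$ is thus also a nodal surface of a configuration without a collision at $a$, and so it should be smooth.

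To exploit this conflict we need nodes whose location is known, and we find them near a point where several electrons of equal spin coalesce. Five electrons suffice, because five points in $\R^3$ are affinely dependent. The analytic task is to obtain the cusp expansion at such a point uniformly in the volume, for states of which only the energy per particle is known.

\section{Rigorous Analysis}

We now reduce Theorem~\ref{thm.main} to three propositions. Throughout, $X=(x_1,\dots,x_5)\in\R^{15}$, $B_r\subset\R^{15}$ is the ball of radius $r$ about the origin, and $\Omega=(-\frac14,\frac14)^{15}\subset B_1$.

\subsection{The cusp operator}
Let $\cP_m$ be the space of homogeneous polynomials of degree $m$ on $\R^{15}$. Let $\cE_m$ be the subspace of those that are harmonic, antisymmetric in the five particles, and invariant under simultaneous translations. Put $r=x_i-x_j$ and $\nabla_r=\frac12(\nabla_i-\nabla_j)$. For $p\in\cP_m$ we define $S_{ij}p\in\cP_m$ by
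\begin{equation}\label{eq.Sij}
\big(4+4\,r\cdot\nabla_r+|r|^2\Delta\big)S_{ij}p=2p .
\end{equation}
The operator on the left is invertible. Indeed, it is triangular with respect to the degree in $r$, and its diagonal part has the eigenvalue $4(1+2k+l)+4k(2k+2l+1)$ on $|r|^{2k}$ times a harmonic polynomial of degree $l$ in $r$. Equation \eqref{eq.Sij} says that $\Delta(|r|S_{ij}p)=2p/|r|$. Therefore
\begin{equation}\label{eq.S}
Sp:=\sum_{i<j}|x_i-x_j|\,S_{ij}p\qquad\text{satisfies}\qquad \Delta Sp=v_0p,\quad v_0=\sum_{i<j}\frac2{|x_i-x_j|}.
\end{equation}

\subsection{The sign condition}
We abbreviate $w(a,b)=w(a,b,Y)$, where $Y=(x_3,x_4,x_5)$.

\begin{defn}
A real antisymmetric function $w$ on $\Omega$ has \emph{determinantal signs} if, for almost all $(a,b,c,d,Y)$, the three numbers
\begin{equation}\label{eq.GP}
w(a,b)w(c,d),\qquad w(b,c)w(a,d),\qquad w(c,a)w(b,d)
\end{equation}
are neither all strictly positive nor all strictly negative.
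\end{defn}

For a determinant these numbers add up to zero, by the Pl\"ucker relation. Hence a Slater--Jastrow state has determinantal signs as a function of five electrons of equal spin, for almost every configuration of the others. We shall use no other property of such states.

\subsection{Implementation}
Suppose that Theorem~\ref{thm.main} fails. Then there are, along a sequence $N\to\infty$, potentials $U$ and Slater--Jastrow states $\psi$ with
\begin{equation}\label{eq.contra}
\ev H_\psi\le E_N+\varepsilon^2N,\qquad 0<\varepsilon\to0 .
\end{equation}
We suppress the dependence on $N$ and pass to subsequences freely.

Let $a_X=a_{x_1}\cdots a_{x_5}$, where all five annihilation operators have the same spin. Let $e_1,e_2,\dots$ be the Neumann eigenfunctions of $\Omega$, and put $A_i=\int_\Omega e_i(X)a_X\ud X$. The operators
\begin{equation}\label{eq.obs}
A_i^*\,\mathbf 1(n_0\le n_*)\,A_j,\qquad i,j,n_*\in\mathbb N,
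\end{equation}
are local. We enumerate their real and imaginary parts, for all $\nu$ spins and normalized to have norm at most one, as $O^1,O^2,\dots$. For a state $\Gamma$ let $m_i(\Gamma)=L^{-3}\int_\Lambda\Tr(\Gamma O^i_z)\ud z$.

The first step replaces $\psi$ by an exact ground state of a slightly perturbed Hamiltonian, in the spirit of Ekeland's variational principle \cite{Eke}.

\begin{lemma}\label{lem.ekeland}
There are a self-adjoint local operator $O$ with $\|O\|\le4\varepsilon$ and a (mixed) $N$-particle ground state $\Gamma$ of
\[
H^W=H+W,\qquad W=\int_\Lambda O_z\ud z,
\]
such that $m_i(\Gamma)-m_i(\psi)\to0$ for every $i$.
\end{lemma}

\begin{proof}
Since $H$ has compact resolvent, the functional
\[
\Tr H\Gamma+\varepsilon L^3\sum_{i\ge1}2^{-i}\big(m_i(\Gamma)-m_i(\psi)\big)^2
\]
has a minimizer among $N$-particle states. Comparison with $\psi$ shows that the sum is at most $\rho\varepsilon$ at the minimizer. Differentiating along line segments, we see that the minimizer also minimizes $\Tr H^W\Gamma$, where $O=2\varepsilon\sum_i2^{-i}(m_i(\Gamma)-m_i(\psi))O^i$.
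\end{proof}

From now on we fix a spin that is carried by at least $N/\nu$ electrons in $\Gamma$ on average. We define the \emph{five-particle amplitudes}
\[
F(X)(z)=a_{X+z}\Gamma^{1/2},\qquad \widetilde F(X)(z)=a_{X+z}\psi ,
\]
where $X+z=(x_1+z,\dots,x_5+z)$. The function $F$ takes values in the Hilbert space $\cH$ of Hilbert--Schmidt-operator-valued functions of $z$ that are square integrable for $L^{-3}\ud z$. Likewise $\widetilde F$ takes values in $\widetilde\cH$, an $L^2$ space of functions of $z$ and of the other $N-5$ electrons. We denote the norm of $\cH$ by $|\cdot|$.

\begin{notation}
For a sequence of $\cH$-valued functions $u$ let $\|u\|_r^2=r^{-15}\int_{B_r}|u|^2$. We write $u=O(r^\sigma)$ if
\[
\limsup_{N\to\infty}\|u\|_r\le Cr^\sigma\qquad\text{for all }0<r\le1 ,
\]
and $u=O_1(r^\sigma)$ if in addition $\nabla u=O(r^{\sigma-1})$. A sequence tending to zero in $L^2(B_1)$ is $O(r^\sigma)$ for every $\sigma$.
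\end{notation}

\begin{prop}\label{prop.expansion}
Along a subsequence there are an integer $m\ge0$ and bounded sequences $P\in\cE_m\otimes\cH$ and $Q\in\cP_{m+1}\otimes\cH$, with $\liminf\|P\|>0$, such that
\[
F=P+SP+Q+O_1(r^{m+5/4}).
\]
\end{prop}

\begin{prop}\label{prop.transfer}
With $m$ as above, there are real polynomials $0\ne p\in\cE_m$ and $q\in\cP_{m+1}$, numbers $0<\lambda_j\to0$, and functions $w_j$ with determinantal signs, such that
\begin{equation}\label{eq.wj}
\big\|w_j-p-\lambda_j(Sp+q)\big\|_{H^{3/4}(\Omega)}=o(\lambda_j).
\end{equation}
\end{prop}

\begin{prop}\label{prop.nogo}
Let $0\neq p\in\cE_m$ and $q\in\cP_{m+1}$ be real, and let $0<\lambda_j\to0$. Then no sequence of functions with determinantal signs satisfies \eqref{eq.wj}.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Propositions~\ref{prop.expansion} and~\ref{prop.transfer} are derived from the assumption \eqref{eq.contra}, while Proposition~\ref{prop.nogo} is unconditional. The last two propositions contradict each other, so \eqref{eq.contra} is impossible.
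\end{proof}

\subsubsection*{Structure of the paper}
Section~\ref{sec.apriori} contains volume-independent bounds on $H^W$. They are used in Section~\ref{sec.expansion} to prove Proposition~\ref{prop.expansion}. Proposition~\ref{prop.transfer} is proved in Section~\ref{sec.transfer}. Section~\ref{sec.nodes}, which can be read independently, contains the proof of Proposition~\ref{prop.nogo}.

\section{A Priori Bounds}\label{sec.apriori}

In this section we only use that $\|O\|\le1$. Let $E^W$ be the $N$-particle ground state energy of $H^W$.

\subsection{Replacing point charges by electrons}
The next lemma deals with the long range of the interaction. Its proof inserts electrons at a minimum of the mean potential. Related uses of the maximum principle for classical Coulomb gases are found in \cite{Tho}.

\begin{lemma}\label{lem.insert}
For $0\le k\le N$ and $y_1,\dots,y_k\in\Lambda$ we have, on the $(N-k)$-particle space,
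\[
H^W+\sum_{i=1}^k\varphi(y_i)\ge E^W-Ck^{5/3}.
\]
\end{lemma}

\begin{proof}
Fix $\ell\ge1$ and write $\eta=\eta_\ell$. Let $\gamma$ be a state of fewer than $N$ particles with finite kinetic energy and density $\rho_\gamma$. Put $\mu(\gamma)=\min V*\eta*\rho_\gamma$. We claim that there is a state $\gamma'$ with one more particle such that
\begin{equation}\label{eq.step}
\Tr H^W\gamma'\le\Tr H^W\gamma+\mu(\gamma)+C,\qquad \mu(\gamma')\le\mu(\gamma)+C/\ell,
\end{equation}
with $C$ independent of $\ell$.

For $y\in\Lambda$ let $\delta_y=\min\{1,\min_j|x_j-y|\}$. Choose a smooth $\theta$ supported in $[\frac12,2]$ with $\sum_{i\in\mathbb Z}\theta(2^it)^2=1$ for $t>0$, and let $\Theta_i=\theta(2^i\delta_y)$ for $i\ge0$. Then $\sum_i\Theta_i^2=1$ and $\sum_i|\nabla\Theta_i|^2\le C\delta_y^{-2}$. Let $f_i$ be a normalized orbital, radial about $y$ and supported in $B(y,2^{-i-2})$, with $\|\nabla f_i\|^2\le C4^i$. Define
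\[
\gamma_y=\sum_{i\ge0}a^*(f_i)\Theta_i\gamma\Theta_ia(f_i).
\]
On the support of $\Theta_i$ no electron is close to the support of $f_i$. Hence $\gamma_y$ is a state, and there are no exchange terms in its energy.

By the IMS formula and \eqref{eq.U}, the one-body energy of $\gamma_y$ exceeds that of $\gamma$ by at most $C\Tr\gamma\delta_y^{-2}$. By the mean value property, the new electron has the interaction energy $\Tr\gamma\varphi(y)+O(\rho)$. The expectation of $O_z$ is unchanged for $|z-y|>2$. Thus
\[
\Tr H^W\gamma_y\le\Tr H^W\gamma+V*\rho_\gamma(y)+C+C\int_{|x-y|\le1}\frac{\rho_\gamma(x)}{|x-y|^2}\ud x .
\]
Let $y_0$ be a minimum point of the $C^2$ function $V*\eta*\rho_\gamma$. Its Laplacian is non-negative there, which gives $\eta*\rho_\gamma(y_0)\le\rho$. Set $\gamma'=\int\eta(y-y_0)\gamma_y\ud y$. Since $\eta(x+x')\le e\,\eta(x)$ for $|x'|\le1$, the last integral above contributes at most $C\eta*\rho_\gamma(y_0)\le C$. This is the first bound in \eqref{eq.step}. The second follows from \eqref{eq.smear}, because $\rho_{\gamma'}-\rho_\gamma$ is a probability density.

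Now apply \eqref{eq.step} $k$ times, starting from an $(N-k)$-particle state $\gamma$. By \eqref{eq.smear}, $\mu(\gamma)\le\Tr\gamma\varphi(y_i)+C\ell^2$ for every $i$. We obtain
\[
E^W\le\Tr\gamma\Big(H^W+\sum_i\varphi(y_i)\Big)+Ck\ell^2+Ck^2/\ell ,
\]
and for $k\geq1$ we choose $\ell=k^{1/3}$. The case $k=0$ is trivial.
\end{proof}

\subsection{Local energy and local particle number}
Fix smooth functions $\chi,\bar\chi\ge0$ with $\chi^2+\bar\chi^2=1$, where $\chi=1$ on $B(0,1)$ and $\chi=0$ outside $B(0,2)$. Let $\chi_z=\chi(\cdot-z)$ and $T_z=\dG(\chi_z(-\Delta)\chi_z)$.

\begin{lemma}\label{lem.local}
For $k\in\{0,5\}$ and all $z,y_1,\dots,y_k\in\Lambda$ we have, on the $(N-k)$-particle space,
\[
T_z+n_z^2\le C\Big(H^W+\sum_{i=1}^k\varphi(y_i)-E^W+C\Big).
\]
\end{lemma}

\begin{proof}
Let $\mathsf K=H^W+\sum_i\varphi(y_i)-E^W$, and fix a state. We use geometric localization \cite{Lew}, i.e., the isometry from the Fock space into two copies of it that is induced by $f\mapsto(\chi_zf,\bar\chi_zf)$. It splits the electrons into inner and outer ones and preserves the joint distribution of their positions. The kinetic energy changes by the IMS error, which is at most $C$ times the number of electrons in $B(z,2)$. For $|z'-z|>3$ the operator $O_{z'}$ is intertwined with the same operator acting on the outer electrons. The remaining part of $W$ is bounded by $C$.

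Suppose that there are $j$ inner electrons. We apply Lemma~\ref{lem.insert} to the outer electrons, with the inner positions and the $y_i$ as the $j+k$ charges. The mutual repulsion of the inner electrons is at least $cj(j-1)$, and their interaction with the $y_i$ is at least $-Cj$. Their external potential is controlled by half of their kinetic energy and $Cj$. Since $j^{5/3}=o(j^2)$, and since all electrons in $B(z,1)$ are inner ones, we find
\[
\ev{\mathsf K}\ge\tfrac12\ev{T_z}+c\ev{n_z^2}-C-C\bar n,\qquad \bar n=\max_{z'}\ev{n_{z'}}.
\]
This holds for every $z$. Taking $z$ to be a point where the maximum is attained gives $c\bar n^2-C\bar n-C\le\ev{\mathsf K}$. Hence $\bar n\le\ev{\mathsf K}+C$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem.moments}
Every $N$-particle ground state of $H^W$ satisfies $\sup_z\ev{n_z^j}\le C_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a normalized ground state, let $\tilde n=\dG(\chi_z)\ge n_z$, and let $n'$ count the electrons in $B(z,4)$. Then
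\[
\ev{\tilde n^j\Psi,(H^W-E^W)\tilde n^j\Psi}=\ev{|\nabla\tilde n^j|^2}+\tfrac12\ev{[\tilde n^j,[W,\tilde n^j]]}\le C_j\ev{(n')^{2j}}.
\]
Here we used that only the $O_{z'}$ with $|z'-z|\le3$ contribute, and that these commute with $n'$. Lemma~\ref{lem.local} with $k=0$, applied to $\tilde n^j\Psi$, now gives $\ev{n_z^{2j+2}}\le C_j\sup_{z'}\ev{n_{z'}^{2j}}$. The claim follows by induction.
\end{proof}

\subsection{The electric field}
By Lemma~\ref{lem.insert} we can choose $C_0$ such that, on the $(N-5)$-particle space,
\[
K(X):=H^W+\sum_{i=1}^5\varphi(x_i)-E^W+C_0\ge1\qquad\text{for all }X .
\]

\begin{lemma}\label{lem.field}
Every first derivative of $K$ satisfies $\pm\partial K(X)\le CK(X)$ as quadratic forms. In particular, $\pm(K(X)-K(X'))\le C|X-X'|K(X')$ for $|X-X'|\le1$.
\end{lemma}

\begin{proof}
Fix a normalized state with density $\varrho$, and put $g(y)=\ev{K(y,x_2,\dots,x_5)}\ge1$. Up to a constant, $g=V*\varrho$. Let
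\[
g_1(y)=\int_{B(x_1,1)}\frac{2\varrho(x)}{|y-x|}\ud x+\frac{4\pi(N-5)}{3L^3}|y-x_1|^2 .
\]
By Hardy's inequality and Lemma~\ref{lem.local}, $|g_1|+|\nabla g_1|\le C(1+\ev{T_{x_1}})\le Cg(x_1)$ on $B(x_1,1)$. Thus $g-g_1+Cg(x_1)$ is harmonic and positive in this ball. Its gradient at the center is at most three times its value there. Hence $|\nabla g(x_1)|\le Cg(x_1)$. The last statement follows by integration.
\end{proof}

\section{Expansion of the Amplitude}\label{sec.expansion}

For a single Coulomb eigenfunction, expansions about a coalescence point with a harmonic leading term go back to \cite{HHS}. We need a version that is uniform in $N$, and therefore treat the other $N-5$ electrons through the operator $K(X)$.

\subsection{The equation}
We let $K(X)$ act on $\cH$ as $K(X+z)$ in the fiber over $z$. Applying $a_{X+z}$ to $(H^W-E^W)\Gamma^{1/2}=0$ gives
\begin{equation}\label{eq.F}
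(-\Delta+K(X))F=G,\qquad G=(C_0-v-\widehat U)F+R .
\end{equation}
Here $v=\sum_{i<j}V(x_i-x_j)$, $\widehat U$ is multiplication by $\sum_iU(x_i+z)$, and $R(X)(z)=[W,a_{X+z}]\Gamma^{1/2}$. The state $\Gamma$ has finite rank and its eigenvectors are in $H^2$. This justifies the integrations by parts below.

Let $B$ be any ball of radius $2$ in $\R^{15}$. Only a set of $O_{z'}$ of bounded measure contributes to $R(X)(z)$ for $X\in B$. These operators commute with the number $n'$ of electrons in a suitable union of five balls of fixed radius. Moreover $\int_Ba_{X+z}^*a_{X+z}\ud X\le(n')^5$. Lemma~\ref{lem.moments} therefore gives
\begin{equation}\label{eq.R}
\|F\|_{L^2(B)}\le C,\qquad \|R\|_{L^2(B)}\le C\varepsilon .
\end{equation}
A simultaneous translation of the $x_i$ acts on $F(X)$ as a translation in $z$. Hence $|F(X+y)|=|F(X)|$ for $y\in\R^3$. Using \eqref{eq.U} in the variable $z$, we also get
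\begin{equation}\label{eq.Uhat}
|\widehat UF|\le C\big(|F|+|DF|\big),\qquad D=\nabla_1+\dots+\nabla_5 .
\end{equation}
Testing \eqref{eq.F} against $F$ times a cutoff, and using $v\ge-C$, we find on every ball of radius $1$ that
\begin{equation}\label{eq.cacc}
\int\big(|F|^2+|\nabla F|^2+\ev{F,KF}\big)\le C .
\end{equation}

\subsection{Unique continuation}

\begin{lemma}\label{lem.ucp}
Along a subsequence there are $c,A>0$ such that $\liminf_N\|F\|_r\ge cr^A$ for all small $r$.
\end{lemma}

\begin{proof}
We use Almgren's frequency function \cite{GL}, in the weighted form of \cite{Kuk}. By Lemma~\ref{lem.field} there is $r_0\in(0,1]$ such that $\pm X\cdot\nabla K\le 2K$ whenever $|X|\le r_0$, wherever $K$ is evaluated.

Fix a center $X_0$. For $r\le r_0$ and $X\in B_1$ put $f(X)=F(X_0+rX)$, $Z=X\cdot\nabla f=r\partial_rf$ and $\omega=1-|X|^2$. Let $(f,g)=\operatorname{Re}\int_{B_1}\ev{f,g}\omega^2$, and define
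\[
h(r)=(f,f),\qquad I(r)=\int_{B_1}\big(|\nabla f|^2+r^2\ev{f,Kf}\big)\omega^3,\qquad b=\tfrac1{12}r^2\omega G ,
\]
with $K$ and $G$ evaluated at $X_0+rX$. Testing \eqref{eq.F} against $\omega^3f$ and $\omega^3Z$ gives
\[
rh'=2(f,Z),\qquad I=6(f,Z+2b),\qquad rI'\ge12(Z,Z+2b).
\]
In the last inequality we dropped the non-negative term containing $2K+rX\cdot\nabla K$. By the Cauchy--Schwarz inequality,
\[
\tfrac1{12}rh^2(I/h)'\ge h\,(Z+b,Z+b)-(f,Z+b)^2-h\,(b,b)+(f,b)^2\ge-h\,(b,b).
\]
Hardy's inequality for $\omega^2f$, together with \eqref{eq.R} and \eqref{eq.Uhat}, shows that
\[
(b,b)\le Cr^2(I+h)+Cr^{-11}\varepsilon^2 .
\]
So, as long as $h(r)\ge r^{-13}\varepsilon^2$, we have
\begin{equation}\label{eq.freq}
(I/h)'\ge-Cr(1+I/h),\qquad rh'/h\le C(1+I/h).
\end{equation}

Assume that the $L^2$ norm of $F$ on $X_0+B_{r_0/2}$ is bounded away from zero. Then $h(r_0)\ge c$, and $I(r_0)\le C$ by \eqref{eq.cacc}. Integrating \eqref{eq.freq} downwards from $r_0$ shows that $I/h$ is bounded and that $h(r)\ge cr^{2A}$ for some $A$. This holds on the maximal interval ending at $r_0$ on which $h(r)\ge r^{-13}\varepsilon^2$. Since $\varepsilon\to0$, the left end of this interval tends to zero. Hence $\liminf_N h(r)\ge cr^{2A}$ for every $r\le r_0$.

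In particular, our assumption on $X_0$ propagates to every center within distance $r_0/4$ of $X_0$, and in finitely many steps to the origin. It remains to find one admissible center. Choose a fixed radius $R_0$ such that the number $n$ of electrons of the chosen spin in $B(z,R_0)$ has mean at least $5$, when averaged over $z$. Then
\[
\int_{B(0,R_0)^5}|F|^2=\ev{n(n-1)\cdots(n-4)}\ge\ev{n-4}\ge1 .
\]
Covering $B(0,R_0)^5$ by finitely many balls of radius $r_0/2$, we obtain an admissible center along a subsequence.
\end{proof}

\subsection{Taylor expansion}
Let $\cK=K(0)\ge1$. The following lemma is an operator-valued form of a classical result of Bers \cite{Bers}. In it, $\cK^{1/2}$ counts as one derivative.

\begin{lemma}\label{lem.taylor}
Let $\sigma>-13/2$, $\sigma\notin\mathbb Z$. Assume that $u$, $\nabla u$ and $\cK^{1/2}u$ are bounded in $L^2(B_1)$, and that on $B_1$
\[
(-\Delta+\cK)u=G_1+\cK^{1/2}G_2,\qquad G_1=O(r^{\sigma-2}),\quad G_2=O(r^{\sigma-1}).
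\]
Then there are $c_\alpha\in\cH$ such that $\cK^{\theta/2}c_\alpha$ is bounded for $0\le\theta<\sigma-|\alpha|$, and
\[
u-\sum_{|\alpha|<\sigma}c_\alpha X^\alpha=O_1(r^\sigma),\qquad
\cK^{1/2}\Big(u-\sum_{|\alpha|<\sigma-1}c_\alpha X^\alpha\Big)=O(r^{\sigma-1}).
\]
\end{lemma}

\begin{proof}
Let $r_j=2^{-j}$. Choose $J=J_N\to\infty$ so slowly that the bounds on $\|G_1\|_{r_j}$ and $\|G_2\|_{r_j}$ hold at finite $N$, with a doubled constant, for $0\le j\le J$. Let $\mathcal A_j=B_{r_j}\setminus B_{r_{j+1}}$ for $j<J$, and $\mathcal A_J=B_{r_J}$. On $\R^{15}$ define
\[
u_j=(-\Delta+\cK)^{-1}\mathbf 1_{\mathcal A_j}\big(G_1+\cK^{1/2}G_2\big).
\]
The energy estimate and Hardy's inequality give
\begin{equation}\label{eq.uj}
\big\||X|^{-1}u_j\big\|_{L^2}+\|\nabla u_j\|_{L^2}+\|\cK^{1/2}u_j\|_{L^2}\le Cr_j^{\sigma+13/2}.
\end{equation}
In particular $u_{-1}=u-\sum_{j=0}^Ju_j$ is bounded in $L^2(B_1)$.

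For $-1\le j<J$ the function $u_j$ solves the homogeneous equation in $B_{r_{j+1}}$. Both $\nabla$ and $\cK^{1/2}$ commute with this equation. Iterating Caccioppoli's inequality and using Sobolev embedding, we thus obtain
\begin{equation}\label{eq.interior}
\sup_{B_{r_j/4}}|\cK^{\theta/2}\partial^\alpha u_j|\le C_{\alpha,\theta}\,r_j^{\sigma-|\alpha|-\theta},\qquad\theta\ge0 .
\end{equation}
For $|\alpha|<\sigma$ set $c_\alpha=\sum_{-1\le j<J}\partial^\alpha u_j(0)/\alpha!$. The bound on $\cK^{\theta/2}c_\alpha$ follows from \eqref{eq.interior}.

Fix $r\le\frac12$ and let $N$ be large. If $r_j\ge4r$, then $u_j$ differs from its Taylor polynomial on $B_r$ by at most $Cr^sr_j^{\sigma-s}$, where $s$ is the least non-negative integer above $\sigma$. If $r_j<4r$, then $\|u_j\|_r\le Cr^\sigma(r_j/r)^{\sigma+13/2}$ by \eqref{eq.uj}, and the Taylor term of order $\alpha$ is at most $Cr^{|\alpha|}r_j^{\sigma-|\alpha|}$. Each of these bounds sums over $j$ to $Cr^\sigma$. The same argument with $\sigma-1$ in place of $\sigma$ applies to $\nabla u$ and to $\cK^{1/2}u$. For $r>\frac12$ the claim follows from boundedness.
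\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.expansion}]
By Lemma~\ref{lem.field} we can write \eqref{eq.F} on $B_1$ as
\begin{equation}\label{eq.frozen}
(-\Delta+\cK)F=G+\cK^{1/2}G_2,\qquad |G_2(X)|\le C|X|\,|\cK^{1/2}F(X)|,
\end{equation}
where $G_2=\cK^{-1/2}(\cK-K(X))F$. We shall repeatedly use Hardy's inequality in the form $\|vu\|_r\le C(\|\nabla u\|_r+r^{-1}\|u\|_r)$.

\emph{Step 1: The leading term.} For a half-integer $\beta$ consider the statement
\begin{equation}\label{eq.beta}
F=O_1(r^\beta),\qquad \cK^{1/2}F=O(r^{\beta-1}).
\end{equation}
It holds for $\beta=-13/2$, by \eqref{eq.cacc} and Hardy's inequality. If it holds for some $\beta$, then $G=O(r^{\beta-1})$ and $G_2=O(r^\beta)$. So Lemma~\ref{lem.taylor} applies with $\sigma=\beta+1$.

Since $F=O(r^\beta)$, the coefficients $c_\alpha$ with $|\alpha|<\beta$ tend to zero. By interpolation, so do the corresponding $\cK^{1/2}c_\alpha$. With $m=\beta+\frac12$ we conclude that
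\begin{equation}\label{eq.lead}
F=P+O_1(r^{m+1/2}),\qquad \cK^{1/2}F=O(r^{m-1/2}).
\end{equation}
Here $P\in\cP_m\otimes\cH$ (and $P=0$ if $m<0$), and $\cK^{1/8}P$ is bounded. If $P\to0$, then \eqref{eq.beta} holds for $\beta+1$. By Lemma~\ref{lem.ucp} this cannot continue indefinitely. We thus arrive at \eqref{eq.lead} with $\liminf\|P\|>0$ along a subsequence.

\emph{Step 2: Symmetries of $P$.} By \eqref{eq.frozen}, $\Delta\cK^{-1/2}F=O(r^{m-3/2})$. Testing against functions $\zeta(X/r)$ and letting $r\to0$ shows that $\cK^{-1/2}\Delta P\to0$. Interpolation with the bound on $\cK^{1/8}P$ gives $\Delta P\to0$.

Along a subsequence, the Gram matrix of the coefficients of $P$ converges to that of a polynomial $P_\infty$ with values in a finite-dimensional Hilbert space. From $|F(X+y)|=|F(X)|$ and \eqref{eq.lead} we get $|P_\infty(X+y)|=|P_\infty(X)|$ for all $y\in\R^3$. A bounded polynomial is constant, so $DP_\infty=0$, and hence $DP\to0$.

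Antisymmetry is inherited from $F$ in the limit. We may therefore replace $P$ by its projection onto $\cE_m\otimes\cH$. Then $DF=O(r^{m-1/2})$, and \eqref{eq.Uhat}, \eqref{eq.frozen} and \eqref{eq.lead} give
\begin{equation}\label{eq.sources}
G=-v_0P+O(r^{m-1/2}),\qquad G_2=O(r^{m+1/2}).
\end{equation}

\emph{Step 3: The cusp.} Let $\zeta$ be smooth and compactly supported on $[0,\infty)$, and equal to $1$ near $0$. For $\kappa\ge1$ and $p\in\cP_m$ put $s_\kappa=\zeta(\kappa|X|)Sp$. From \eqref{eq.S}, $|Sp|\le C|X|^{m+1}$ and $|\nabla Sp|\le C|X|^m$ we obtain
\begin{align*}
|(-\Delta+\kappa^2)s_\kappa+v_0p|&\le C(\kappa|X|)^{1/4}v_0|X|^m,\\
|s_\kappa-Sp|+|X|\,|\nabla(s_\kappa-Sp)|&\le C(\kappa|X|)^{1/4}|X|^{m+1},
\end{align*}
and also $\kappa|s_\kappa|\le C|X|^m$. Define $F_1=\zeta(\cK^{1/2}|X|)SP$. The spectral theorem and the bound on $\cK^{1/8}P$ show that
\[
(-\Delta+\cK)F_1=-v_0P+O(r^{m-3/4}),\qquad F_1=SP+O_1(r^{m+5/4}).
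\]
In view of \eqref{eq.sources}, Lemma~\ref{lem.taylor} applies to $F-F_1$ with $\sigma=m+\frac54$. It yields a polynomial of degree at most $m+1$. By \eqref{eq.lead}, the part of degree at most $m$ differs from $P$ by a sequence tending to zero. Calling the remaining part $Q$ completes the proof.
\end{proof}

\section{Passing to the Trial States}\label{sec.transfer}

The amplitude $\widetilde F$ solves no equation. It inherits the expansion of $F$ because such an expansion is a property of the Gram matrix alone.

\begin{proof}[Proof of Proposition~\ref{prop.transfer}]
Let $\fX=H^{3/4}(\Omega)$, normed by means of the Neumann Laplacian. The dilation $\delta_\lambda u=\lambda^{-m}u(\lambda\,\cdot)$ is bounded on $\fX$ for each $0<\lambda\le1$.

\emph{Step 1: Cutting off the local particle number.} Let $\Pi$ act on $\cH$ and on $\widetilde\cH$ as $\mathbf 1(n_z\le n_*)$. By Lemma~\ref{lem.moments}, $\|(1-\Pi)F\|_{L^2(B_1)}^2\le C/n_*$. Together with \eqref{eq.lead} this gives
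\[
\limsup\|(1-\Pi)P\|\le Cr^{-m-15/2}n_*^{-1/2}+Cr^{1/2}\qquad\text{for all }r\le1 .
\]
Choosing first $r$ and then $n_*$, we achieve $\liminf\|\Pi P\|>0$. We now replace $F,P,Q,\widetilde F$ by their images under $\Pi$. Proposition~\ref{prop.expansion} implies
\begin{equation}\label{eq.dil}
\limsup_N\big\|\delta_\lambda F-P-\lambda(SP+Q)\big\|_{\fX\otimes\cH}\le C\lambda^{5/4}.
\end{equation}
Thanks to the cutoff and \eqref{eq.kin}, both $F$ and $\widetilde F$ are bounded in $H^1(\Omega)$.

\emph{Step 2: Comparing the amplitudes.} Expand $F$ and $\widetilde F$ in the orthonormal basis of $\fX$ formed by multiples of the $e_i$. Their coefficients define Hilbert--Schmidt operators $\mathsf F:\ell^2\to\cH$ and $\widetilde{\mathsf F}:\ell^2\to\widetilde\cH$. Up to fixed factors, the matrix elements of $\mathsf F^*\mathsf F$ and $\widetilde{\mathsf F}^*\widetilde{\mathsf F}$ are the translation-averaged expectations of the operators \eqref{eq.obs} in $\Gamma$ and $\psi$. By Lemma~\ref{lem.ekeland} their differences tend to zero. The $H^1$ bounds make the tails uniformly small. Hence $\mathsf F^*\mathsf F-\widetilde{\mathsf F}^*\widetilde{\mathsf F}\to0$ in trace norm.

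This has two consequences. First, $\|\delta_\lambda F\|-\|\delta_\lambda\widetilde F\|\to0$ for every $\lambda$. Second, recall the Powers--St{\o}rmer inequality \cite{PS}: $\|A^{1/2}-B^{1/2}\|_{\rm HS}^2\le\|A-B\|_1$ for $A,B\ge0$. Combined with the polar decompositions of $\mathsf F$ and $\widetilde{\mathsf F}$, it provides contractions $\mathsf T:\cH\to\widetilde\cH$ such that $\mathsf TF-\widetilde F\to0$ in $\fX\otimes\widetilde\cH$.

Since $\widetilde F$ is real, \eqref{eq.dil} therefore holds for $\widetilde F$, with $\widetilde P=\operatorname{Re}\mathsf TP$ and $\widetilde Q=\operatorname{Re}\mathsf TQ$. Comparing $\|\delta_\lambda F\|$ and $\|\delta_\lambda\widetilde F\|$ for small $\lambda$ shows that $\liminf\|\widetilde P\|>0$.

\emph{Step 3: Selecting a configuration.} Let $\lambda_j=2^{-j}$. Fixing $z$ and the other $N-5$ electrons turns $\widetilde F,\widetilde P,\widetilde Q$ into real scalar functions $u,p,q$. For almost every such choice, $u$ has determinantal signs.

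Fix $J$ and take $N$ large. By Step 2, and since $\sum_j\lambda_j^{1/4}<\infty$, the inequality
\begin{equation}\label{eq.select}
\|q\|^2+\sum_{j=0}^J\lambda_j^{-9/4}\big\|\delta_{\lambda_j}u-p-\lambda_j(Sp+q)\big\|_\fX^2< C\|p\|^2
\end{equation}
holds after integration over all choices, with $C$ independent of $J$. Hence it holds for one admissible choice $(u_J,p_J,q_J)$, which we normalize so that $\|p_J\|=1$. Along a subsequence, $p_J\to p\neq0$ and $q_J\to q$. For each $j$ pick $J\ge j$ with $\|p_J-p\|+\|q_J-q\|\le\lambda_j^2$, and put $w_j=\delta_{\lambda_j}u_J$. By \eqref{eq.select}, the left side of \eqref{eq.wj} is then $O(\lambda_j^{9/8})$.
\end{proof}

\section{Finalizing the Proof}\label{sec.nodes}

It remains to prove Proposition~\ref{prop.nogo}. We assume \eqref{eq.wj} and write $u=Sp+q$. Passing to the limit, we see that $p$ has determinantal signs. By continuity and homogeneity, it satisfies the condition on \eqref{eq.GP} at all points. We shall show that $p$ divides $S_{12}p$, which is excluded by the following lemma.

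\begin{lemma}\label{lem.five}
No non-zero $p\in\cE_m$ divides $S_{12}p$.
\end{lemma}

\begin{proof}
Otherwise $S_{12}p$ is a constant multiple of $p$. Then \eqref{eq.Sij} and $\Delta p=0$ show that $r\cdot\nabla_rp=lp$ for some $l$. Since $p$ is odd in $r$, we have $l\ne0$. By antisymmetry, $(x_i-x_j)\cdot(\nabla_i-\nabla_j)p=2lp$ for all $i\ne j$. Taking linear combinations, we get
\[
\sum_{i,j}A_{ij}\,x_i\cdot\nabla_jp=l\,(\operatorname{tr}A)\,p
\]
for every symmetric $5\times5$ matrix $A$ with vanishing row sums. Given $X$, there is $0\neq t\in\R^5$ with $\sum_it_i=0$ and $\sum_it_ix_i=0$. For $A_{ij}=t_it_j$ the left side vanishes at $X$. Hence $p(X)=0$ for all $X$.
\end{proof}

\subsection{The factors of the leading term}
A homogeneous harmonic polynomial is orthogonal on the sphere to all polynomials of lower degree. Its product with a non-zero homogeneous polynomial of lower degree therefore changes sign. As observed by Brelot and Choquet \cite{BC}, it follows that $p$ has no non-constant factor of constant sign. Thus $p$ is square-free, and each of its irreducible real factors $f$ changes sign.

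The zero set of such an $f$ contains smooth pieces of hypersurface \cite[Theorem 4.5.1]{BCR}. A polynomial vanishing on such a piece is divisible by $f$, because the common zeros of coprime polynomials have codimension at least two.

A \emph{generic zero} of $f$ is a real zero at which finitely many prescribed polynomials, none of them divisible by $f$, do not vanish. If $f$ depends on $x_i$, then at generic zeros $\nabla_ip\neq0$, and the other four points are generic and range over an open set. Finally, each factor is homogeneous and translation invariant, so it depends on at least two particles.

\begin{lemma}\label{lem.structure}
The gradient $\nabla_1p$ does not vanish identically on $\{x_1=x_2\}$. Moreover, either $p$ is irreducible, or $p$ depends only on $e\cdot x_1,\dots,e\cdot x_5$ for some unit vector $e\in\R^3$.
\end{lemma}

\begin{proof}
Let $f$ be a factor that depends on $x_1$ and $x_2$. Every factor is of this kind after relabeling. Let $(a,b,Y)$ be a generic zero of $f$, and choose $d$ with $p(a,d)p(b,d)\ne0$. If $p(c,d)\neq0$, a small change of $b$ gives the first number in \eqref{eq.GP} either sign. So the other two numbers cannot have the same strict sign. By continuity it follows that
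\begin{equation}\label{eq.trans}
c\mapsto p(c,a)\,p(c,b)\quad\text{does not change sign on }\R^3 .
\end{equation}
Near $a$ the zeros of $p(\cdot,b)$ form a smooth surface $\Sigma$, across which $p(\cdot,b)$ changes sign. By \eqref{eq.trans}, $p(\cdot,a)$ vanishes on $\Sigma$.

Let $h(r)$ be the term of lowest order in $r$ of the polynomial $p(a+r,a,Y)$. The lowest order of the equation $\Delta p=0$ shows that $h$ is harmonic in $r$. For our generic $(a,Y)$ it is non-zero, and by \eqref{eq.trans} the product of $h(r)$ and $r\cdot\nabla_1p(a,b)$ does not change sign. Hence $h$ is linear. This proves the first claim. It also shows that, up to constants, exactly one irreducible factor $f_{ij}$ of $p$ vanishes on $\{x_i=x_j\}$.

By Gauss's lemma, $f_{12}(\cdot,a,Y)$ is irreducible over the field $\R(a,Y)$ of rational functions. It has the smooth zero $a$, which is defined over this field. It is therefore absolutely irreducible, since conjugate factors would all vanish at $a$. By the Bertini--Noether theorem \cite[Proposition 9.4.3]{FJ}, absolute irreducibility persists for all values of $(a,Y)$ outside a proper algebraic subset. The zero set of $f_{12}(\cdot,a,Y)$ near $a$ is $\Sigma$, and $f(\cdot,b,Y)$ vanishes on $\Sigma$. We conclude that
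\begin{equation}\label{eq.div}
f_{12}(\cdot,a,Y)\ \text{ divides }\ f(\cdot,b,Y)\qquad\text{at generic zeros $(a,b,Y)$ of }f .
\end{equation}

Suppose first that $f_{12}$ depends on $x_3$. Then $f_{13}$ depends on $x_1$ and $x_2$, and we may take $f=f_{13}$ in \eqref{eq.div}. Both polynomials there are then irreducible, hence proportional, and the second vanishes at $x_3$. So $f_{12}(x_3,a,Y)=0$ on an open set of $(a,Y)$, and thus identically. Hence $f_{12}=f_{13}$ up to a constant, and by symmetry all the $f_{ij}$ agree. For a general $f$, \eqref{eq.div} now gives $f(x_3,b,Y)=0$ on an open set of $(b,Y)$. So $f=f_{13}$, and $p$ is irreducible.

Otherwise $f_{12}$ is, by symmetry, a function of $x_1-x_2$ alone. It is homogeneous with non-zero gradient at the origin, so $f_{12}=e\cdot(x_1-x_2)$. By \eqref{eq.div}, the derivatives of $f$ in $x_1$ in directions orthogonal to $e$ vanish at the generic zeros of $f$. They are therefore divisible by $f$, and hence zero. This holds for every factor and every particle on which it depends.
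\end{proof}

\subsection{The sign condition to first order}
Fix a unit vector $e\in\R^3$, and write $\partial_a=e\cdot\nabla_a$ and $\partial_c=e\cdot\nabla_c$. All points below lie in $(-\frac14,\frac14)^3$, which can be arranged by homogeneity.

\begin{lemma}\label{lem.linear}
Let $\cT$ be an open piece of $\{(a,b,c,Y):p(a,b)=p(b,c)=0\}$. Assume that on $\cT$:
\begin{enumerate}
\item[(i)] $\partial_ap(a,b)\ne0$, $\partial_cp(b,c)\ne0$ and $p(c,a)=0$;
\item[(ii)] the projection to $(c,a,Y)$ has rank at least $14$;
\item[(iii)] for $d$ in some open set, $p(b,d)p(c,d)\ne0$, and either $p(a,d)\ne0$ throughout or $p(a,d)=0\ne\partial_ap(a,d)$ throughout.
\end{enumerate}
Then on $\cT$
\begin{equation}\label{eq.linear}
u(c,a)=\frac{\partial_ap(c,a)}{\partial_ap(a,b)}\,u(a,b)+\frac{\partial_cp(c,a)}{\partial_cp(b,c)}\,u(b,c).
\end{equation}
\end{lemma}

\begin{proof}
We evaluate \eqref{eq.GP} for $w_j$ at the points $a+\lambda_jse$, $b$, $c+\lambda_jte$ and $d$. By (i), $\cT$ is a manifold of codimension two, and $(s,t)$ are transversal coordinates. So the sign condition holds for almost all values of the parameters.

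Each of the six pairs in \eqref{eq.GP}, together with $Y$, defines a map from $\cT\times\{d\}$ to $\Omega$ of rank at least $14$. For $(c,a)$ this is (ii), and for the other pairs it follows from (i). Locally, the domain is thus foliated by submanifolds that are mapped diffeomorphically onto hypersurfaces. The parameters $s,t$ merely translate these hypersurfaces. The trace theorem for $H^{3/4}$ now shows that the remainder in \eqref{eq.wj}, evaluated at any of the six pairs, is $o(\lambda_j)$ in $L^2_{\rm loc}$ of all parameters. Along a subsequence it is $o(\lambda_j)$ almost everywhere.

After division by suitable powers of $\lambda_j$, the three numbers \eqref{eq.GP} converge to $A\,p(c,d)$, $B\,\kappa$ and $A'\,p(b,d)$, where
\begin{gather*}
A=s\,\partial_ap(a,b)+u(a,b),\qquad B=t\,\partial_cp(b,c)+u(b,c),\\
A'=s\,\partial_ap(c,a)+t\,\partial_cp(c,a)+u(c,a).
\end{gather*}
Here $\kappa=p(a,d)$ or $\kappa=s\,\partial_ap(a,d)+u(a,d)$, according to the alternative in (iii). The limits are continuous, so they never all have the same strict sign.

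Consider the point $(s,t)$ at which $A=B=0$, and suppose that $A'\neq0$ there. A small change of $s$ gives the first number the sign of the third and makes $\kappa\ne0$. A small change of $t$ then gives the second number that sign as well. This is impossible, so $A'=0$, which is \eqref{eq.linear}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.nogo}]
We treat the two cases of Lemma~\ref{lem.structure}.

\emph{Case 1: $p$ is irreducible.} Let $(a_0,b_0,Y_0)$ be a generic zero; in particular, its five points are distinct. Choose $e$ with $\partial_ap(a_0,b_0)\ne0$, and let $\cT$ be a small piece about $(a_0,b_0,a_0,Y_0)$. On $\cT$ we have $p(c,a)=0$ by \eqref{eq.trans}, so (i) holds. The point $Y$ and the components of $a$ and $c$ orthogonal to $e$ can be varied freely. In addition, varying $b$ moves $a$ in the direction $e$, since $\nabla_bp(a,b)\neq0$. This gives (ii). The first alternative in (iii) holds by genericity.

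Fix $a,b,Y$, and let $c$ run through the analytic surface $\Sigma=\{p(\cdot,b)=0\}$ near $a$. The right side of \eqref{eq.linear} is real analytic in $c$. The left side is an analytic function plus $|c-a|\,(S_{12}p)(c,a)$. Hence this last term is analytic on $\Sigma$, also at $c=a$.

If $(S_{12}p)(\cdot,a)$ did not vanish on $\Sigma$, its lowest Taylor term, multiplied by the Euclidean norm of the tangent plane, would be a non-zero polynomial. This is impossible. So $S_{12}p$ vanishes on the projection of $\cT$ to $(c,a,Y)$. By (ii) this projection contains a piece of hypersurface in $\{p=0\}$. Therefore $p$ divides $S_{12}p$.

\emph{Case 2: $p$ depends only on the $e\cdot x_i$.} Let $f$ be a factor that depends on $x_1$. Let $\cT$ consist of the points $(a,b,c,Y)$ with $(a,b,Y)$ near a generic zero of $f$, $f(a,b,Y)=0$ and $e\cdot c=e\cdot b$. Then $p(c,\cdot)=p(b,\cdot)$. Since $(b,Y)$ is generic, the first claim of Lemma~\ref{lem.structure} gives $\partial_cp(b,c)\ne0$. So (i) and (ii) hold. In (iii), the first alternative holds if $f$ depends on $x_2$, and the second if it does not. Equation \eqref{eq.linear} becomes
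\begin{equation}\label{eq.oned}
u(c,a)+u(a,b)=\gamma\,u(b,c).
\end{equation}
Here $\gamma$ depends only on the components along $e$, and $\gamma=0$ if $f$ does not depend on $x_2$.

Fix the components along $e$. The orthogonal components of the six points $a,b,c,x_3,x_4,x_5$ remain free, and the fifteen squared distances are distinct irreducible real polynomials in them. So the distances, together with $1$, are linearly independent over the polynomials.

In \eqref{eq.oned} the distance $|a-b|$ occurs only in $u(a,b)$. Its coefficient $(S_{12}p)(a,b,Y)$ must therefore vanish, and so $f$ divides $S_{12}p$. If $\gamma=0$, the same reasoning applies to $|b-x_i|$ and shows that $f$ divides $S_{2i}p$ for $i=3,4,5$.

Now relabel the particles. The first conclusion shows that $f$ divides $S_{ij}p$ if $f$ depends on $x_i$ or $x_j$. The second shows this if $f$ depends on neither. Since $p$ is square-free, $p$ divides $S_{12}p$.

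In both cases we have a contradiction to Lemma~\ref{lem.five}. This proves Proposition~\ref{prop.nogo}, and with it Theorem~\ref{thm.main}.
\end{proof}

\end{document}
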